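# Attaining the Efficient Frontier in Sequential Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal trading mechanisms require a privately informed buyer and seller to forgo some mutually beneficial trades. Parties who exchange offers cannot commit to do so. Ausubel and Deneckere (1993) showed that, under monotone hazard rates, bargaining nevertheless approaches the optimal mechanism when the welfare weight on one party is sufficiently large. They reached the entire ex ante frontier only for a class of examples. We show that monotone hazard rates, with a standard tail condition, suffice for every welfare weight. The entire frontier, including the Myerson–Satterthwaite second best, is attainable when the seller makes all offers and also when the buyer does. The result follows from a budget condition on intervals of types. This condition is necessary under every order of offers, and its strict version is sufficient with a single proposer. The proposer's types pool at early offers and separate at endogenously chosen points. Increasing virtual values alone are not enough: for some regular priors, all equilibria remain bounded away from the second best, whatever the discount factor and the order of offers.

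## 1. Introduction

When a buyer and a seller privately know their valuations, no voluntary and budget-balanced procedure realizes all gains from trade. The best procedure gives up some trades to limit information rents (Myerson and Satterthwaite 1983). It therefore needs the parties to stop even when they believe that further gains remain. Ordinary negotiation provides no such commitment, since any rejected offer can be followed by another. We ask whether this lack of commitment causes a loss beyond the one caused by private information.

Consider a seller whose cost and a buyer whose value are uniform on $[0,1]$, and ignore discounting for the moment. Sellers with costs up to $0.6$ open at a price of $0.55$, which buyers with values above $0.8$ accept. After a rejection, sellers with costs up to $0.3$ cut the price to $0.4$, while the others raise it to $0.7$. A buyer with value $0.8$ is indifferent about waiting, because he does not know which group he faces. A seller with cost $0.3$ is indifferent between the two paths, and a seller with cost $0.6$ breaks even. The common opening offer moves revenue from high-cost to low-cost sellers. This transfer makes the low-cost sellers willing to serve more buyers.

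We develop this device for general priors and arbitrarily many groups. Adjacent groups share a price for a while and then separate. Later separation transfers more revenue to the lower group. All the required transfers can be arranged at once when the trading rule runs a surplus, at threshold prices, on every proper interval of types. The weak form of this condition is necessary in any bargaining game, because a trader can imitate another type and leave partway through.

Monotone hazard rates imply the condition for every ex ante efficient rule. The whole frontier is therefore a limit of exact equilibria as offers become frequent, and it does not matter which party proposes. The condition can fail when virtual values are increasing but hazard rates are not monotone. In that case, no order of offers approaches the second best.

### 1.1 Related literature

Myerson and Satterthwaite (1983) derive the mechanism that maximizes expected gains from trade, and Williams (1987) describes the frontier for general welfare weights. This frontier is the benchmark in empirical work on negotiation (Larsen 2021). Liu et al. (2026) show that the second best always retains half of the first-best gains. Our question is whether bargaining can reach the benchmark.

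Cramton (1985) emphasizes the conflict between ex ante efficiency and sequential rationality. Cramton (1984), Cho (1990), and Ausubel and Deneckere (1992) study equilibria with two-sided uncertainty, in which signaling can cause substantial delay. The closest work is Ausubel and Deneckere (1993). Under monotone hazard rates, they attain the efficient mechanism with seller offers when the seller's weight is close enough to one, and with buyer offers when it is close enough to zero. The two ranges cover all weights in a class of examples that includes uniform priors (see also Ausubel et al. 2002). To our knowledge, the intermediate weights have remained open in general. We attain every weight in each of the two games, and we identify an obstruction that applies to every order of offers.

Several ingredients come from this literature. Pooling seller types at an opening offer and separating them afterward follows Ausubel and Deneckere (1993). We sustain a slowly falling price path by the threat of a Coasian continuation, as in Ausubel and Deneckere (1989), who build on Gul et al. (1986). We also use the skimming property (Fudenberg et al. 1985). The additions here are the interval budget condition, the choice of nested pools by a fixed-point argument, and the link between that condition and hazard rates.

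Other work weakens commitment within static mechanisms. The double auction attains the second best for uniform priors (Chatterjee and Samuelson 1983) but not generically (Satterthwaite and Williams 1989). Matthews and Postlewaite (1989) add preplay communication, and Gresik (1991) imposes ex post participation. These procedures end after one opportunity to trade. Gerardi et al. (2014) compare veto rights with repeated offers when only the seller is informed.

## 2. Model

### 2.1 Setup

A seller (she) has cost $s\sim F$, and a buyer (he) has value $v\sim G$. Types are private and independent, with support $[0,1]$. The densities $f$ and $g$ are continuous and positive on $(0,1)$. Write

$$
h(s)=\frac{F(s)}{f(s)},\qquad r(v)=\frac{\bar G(v)}{g(v)},\qquad \bar G=1-G .
$$

We maintain two assumptions.

- **Regularity.** The functions $s+h(s)$ and $v-r(v)$ are strictly increasing.
- **Power tails.** Each of $G(x)$ and $1-F(1-x)$ lies between $x^\kappa/L$ and $Lx^\kappa$ for some $\kappa>0$ and $L\ge1$. The constants may differ between the two functions.

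The second assumption is the usual condition for the uniform Coase conjecture. It holds whenever the densities are continuous and positive on the closed interval. The priors have *monotone hazard rates* if $h$ is nondecreasing and $r$ is nonincreasing. We impose this strengthening of regularity only where stated.

### 2.2 Timing and equilibrium

A *protocol* names a proposer for each period $t=0,1,\ldots$. The proposer offers a price in $[0,1]$, and the other party accepts or rejects. Agreement on $p$ in period $T$ gives payoffs $\delta^T(p-s)$ and $\delta^T(v-p)$, where $0<\delta<1$. Perpetual disagreement gives zero. The seller-offer, buyer-offer, and alternating-offer games are examples.

Equilibrium means perfect Bayesian equilibrium. Every type acts optimally after every history. Beliefs about a trader are common to all types of the opponent, change only with that trader's moves, and follow Bayes' rule where it applies.

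An equilibrium induces an allocation $\pi(s,v)=\mathbb E[\delta^T\mid s,v]$ and a payment $y(s,v)=\mathbb E[\delta^Tp\mid s,v]$. These form a *feasible* mechanism: one that is Bayesian incentive compatible, interim individually rational, and budget balanced. By Myerson and Satterthwaite (1983), interim payoffs in any feasible mechanism satisfy

$$
U_S(s)=U_S(1)+\int_s^1\!\!\int\pi(x,v)\,dG(v)\,dx,\qquad
U_B(v)=U_B(0)+\int_0^v\!\!\int\pi(s,x)\,dF(s)\,dx, \tag{1}
$$

$$
U_S(1)+U_B(0)=\Gamma(\pi):=\mathbb E\big[\pi\,\{v-r(v)-s-h(s)\}\big]. \tag{2}
$$

Conversely, an allocation that is nonincreasing in $s$, nondecreasing in $v$, and satisfies $\Gamma(\pi)\ge0$ is part of a feasible mechanism. In a bargaining equilibrium, $U_S(1)=U_B(0)=0$.

An allocation $\pi$ is *attainable* in a protocol if there are equilibria, for all $\delta$ near one, whose allocations satisfy $\mathbb E|\pi^\delta-\pi|\to0$ as $\delta\to1$. By (1), every type's payoff then converges as well. The set of attainable allocations is closed in $L^1$.

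The *reflection* $(s,v,p)\mapsto(1-v,1-s,1-p)$ exchanges the two roles. It preserves our assumptions and the conditions introduced below.

### 2.3 The efficient frontier

A *boundary rule* is given by $k\in(0,1]$ and a continuous, strictly increasing function $\varphi:[0,k]\to[0,1]$ with $\varphi(k)=1$. It prescribes trade exactly when $s\le k$ and $v\ge\varphi(s)$. Write $\psi=\varphi^{-1}$.

For $\lambda\in[0,1]$, an efficient mechanism maximizes $\lambda\mathbb EU_S+(1-\lambda)\mathbb EU_B$ among feasible mechanisms. The second best corresponds to $\lambda=1/2$. The following description is essentially that of Williams (1987).

**Lemma 1 (Efficient rules).** *The efficient allocation $\pi_\lambda$ is unique almost everywhere and satisfies $\Gamma(\pi_\lambda)=0$. For some $\alpha_S,\alpha_B\in[0,1]$, it is the boundary rule that trades when*

$$
v-\alpha_Br(v)\ge s+\alpha_Sh(s). \tag{3}
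$$

*If $0<\lambda<1$, then $\varphi(s)>s$ on $[0,k]$. If $\lambda=1/2$, then $\alpha_S=\alpha_B$. Feasible mechanisms whose objective values approach the maximum have allocations converging to $\pi_\lambda$ in $L^1$. Finally, $\lambda\mapsto\pi_\lambda$ is $L^1$-continuous at $0$ and $1$.*

Appendix A.1 gives the argument.

## 3. Trading rules that bargaining can sustain

### 3.1 A budget condition on intervals of types

A broker could implement a boundary rule in dominant strategies by charging the buyer $\varphi(s)$ and paying the seller $\psi(v)$. For $0\le a\le b\le k$, define

$$
S(a,b)=\int_a^b\!\int_{\varphi(s)}^{\varphi(b)}\{\varphi(s)-\psi(v)\}\,dG(v)\,dF(s). \tag{4}
$$

This is the broker's surplus on trades between sellers in $[a,b]$ and buyers in $[\varphi(a),\varphi(b)]$. The identities

$$
\int_0^x(s+h)\,dF=xF(x),\qquad \int_x^1(v-r)\,dG=x\bar G(x) \tag{5}
$$

show that $S(0,k)=\Gamma(\pi)$. A mechanism with commitment needs only this total to be nonnegative. Bargaining requires more.

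**Proposition 1 (No interval can run a deficit).** *Suppose a boundary rule is the $L^1$ limit of equilibrium allocations, for any sequence of protocols and discount factors. Then $S(0,k)=0$, and $S(a,b)\ge0$ for all $0\le a\le b\le k$.*

Appendix A.2 gives the proof. A seller with cost $b$ can imitate a lower-cost seller until the buyers above $\varphi(b)$ have traded, and then leave. This caps the revenue that lower-cost sellers collect from those buyers, so they must collect enough from the remaining ones. A buyer with value $\varphi(a)$ has a corresponding deviation, which caps what the remaining buyers pay. The two requirements are compatible only if $S(a,b)\ge0$.

### 3.2 When one-sided offers suffice

Call a boundary rule *strictly self-financing* if it satisfies three conditions:

- **(S1)** $S(0,k)=0$, and $S(a,b)>0$ for every other pair $0\le a<b\le k$.
- **(S2)** $\varphi(s)>s$ for all $s\in[0,k]$.
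- **(S3)** $\int_{\varphi(0)}^1\{\varphi(0)-\psi(v)\}\,dG(v)<0$ and $\int_0^k\{\varphi(s)-k\}\,dF(s)<0$.

The weak versions of (S2) and (S3) follow from the inequalities in Proposition 1, applied to very short intervals and to intervals close to $[0,k]$. The definition therefore adds only strictness to the necessary conditions.

**Proposition 2 (Attainability through gradual separation).** *Every strictly self-financing rule is attainable in the seller-offer game and in the buyer-offer game.*

Appendix A.3 constructs the equilibria. Sellers are divided into finitely many cost intervals, and buyers accept in descending order of value. Sellers who have not yet separated charge approximately the average of their threshold prices $\varphi(s)$. This averaging preserves the buyer's incentives wherever the separation points lie. We can therefore use those points to meet the seller's incentive constraints.

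The seller must also be willing to stop once she has served the intended buyers. An unexpected offer convinces the buyer that her cost is zero, and play moves to the following continuation.

**Lemma 2 (Coasian continuation; Ausubel and Deneckere 1989).** *Fix $\theta>0$. For all $\delta$ close enough to one, the following holds for every $c\in(0,1]$. The seller-offer game with known cost zero, and with $G$ conditioned on $[0,c]$, has an equilibrium in which the buyer accepts $p$ after any history if and only if $p\le P_c(v)$, where $P_c(v)\le\theta c$.*

The lemma combines two results of that paper. First, a weak-Markov equilibrium exists for every $\delta$. Its reservation prices satisfy $P(v)=(1-\delta)v+\delta p^+(v)$, where $p^+(v)$ is the opening price of the induced weak-Markov equilibrium on $[0,v]$. Second, opening prices tend to zero as $\delta\to1$, uniformly over such equilibria and over distributions obeying fixed power bounds. Every rescaled truncation $G(cx)/G(c)$ obeys those bounds with constants $(\kappa,L^2)$. Hence $P(v)/v\to0$ uniformly.

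## 4. The efficiency of sequential bargaining

### 4.1 When bargaining attains the frontier

With uniform priors, the second best has $\varphi(s)=s+1/4$ and $k=3/4$. Then $S(a,b)=(b-a)^2\{3-4(b-a)\}/24$, which is positive on every proper interval. The same sign pattern holds much more generally.

**Proposition 3 (Attainability of the entire frontier).** *Suppose the priors have monotone hazard rates. For every $\lambda\in(0,1)$, the rule $\pi_\lambda$ is strictly self-financing. For every $\lambda\in[0,1]$, it is attainable in the seller-offer game and in the buyer-offer game.*

Appendix A.4 gives the proof. Under monotone hazard rates, the inability to commit has no cost at the best equilibria once offers are frequent. The right to propose does not restrict the choice of a point on the frontier either. Even the buyer's optimal mechanism can be approached in a game in which he only accepts or rejects.

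### 4.2 When bargaining falls short

Regularity is enough to derive the efficient mechanism. It is not enough to attain it by bargaining.

**Proposition 4 (A loss under every protocol).** *Let $F$ be uniform. There are a regular $G$, with a continuous positive density on $[0,1]$, and a constant $\Delta>0$ with the following property. In every protocol, at every discount factor, every equilibrium yields expected gains from trade at least $\Delta$ below the second best.*

Appendix A.5 gives the example. Most buyers have low values, while a rare group has widely dispersed high values. The second best uses the surplus from low-cost sellers' trades to subsidize trade by high-cost sellers. Proposition 1 rules out this subsidy, including under alternating offers.

## 5. Conclusion

A mechanism designer must balance one budget, whereas bargainers must avoid a deficit on every interval of types. Under monotone hazard rates, efficient rules already meet the additional constraints. Gradual separation by either party then attains the whole frontier. Under regularity alone, the constraints can cause a loss that no order of offers removes.

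The positive results concern the existence of equilibria with one-sided offers. They use beliefs that assign a deviator the weakest type, even when earlier play had excluded that type. As the opening example shows, they can also involve rising prices and early offers below cost. We do not establish sufficiency for alternating offers, or for every rule that meets the budget conditions only weakly. The best bargaining outcome when the second best fails those conditions also remains to be determined.

## Appendix A. Proofs of main-text results

### A.1 Efficient rules

**Proof of Lemma 1.** Regularity and (5) imply that $s+h(s)$ tends to $0$ as $s\to0$ and has a limit above $1$, possibly infinite, as $s\to1$. Thus $h(0+)=0<h(1-)$, and by reflection $r(1-)=0<r(0+)$. Each $\alpha\in[0,1]^2$ therefore defines a boundary rule $\pi^\alpha$ through (3). If both coordinates are positive, then $k<1$, $\varphi(0)>0$, and $\varphi(s)>s$ throughout.

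By (3) and (5),

$$
\Gamma(\pi^\alpha)=\mathbb E\big[\pi^\alpha\{\alpha_Sh(\psi(v))-(1-\alpha_B)r(v)\}\big]. \tag{6}
$$

This is negative when $\alpha_S=0$ and $\alpha_B<1$. It is positive when $\alpha_S>0$ and $\alpha_B=1$, and zero at $(0,1)$. The reflected statements also hold. Dominated convergence in (2) makes $\Gamma(\pi^\alpha)$ continuous in $\alpha$.

For $\nu\ge\max\{\lambda,1-\lambda\}$, set $\alpha_S=1-\lambda/\nu$ and $\alpha_B=1-(1-\lambda)/\nu$. If $0<\lambda<1$, the signs above give a $\nu$ with $\alpha\in(0,1)^2$ and $\Gamma(\pi^\alpha)=0$. If $\lambda\in\{0,1\}$, take $\nu=1$. By (1) and (2), every feasible mechanism satisfies

$$
\lambda\mathbb EU_S+(1-\lambda)\mathbb EU_B
\le\nu\Gamma(\pi)+\mathbb E[\pi\{\lambda h+(1-\lambda)r\}]
=\nu\,\mathbb E[\pi\{v-\alpha_Br-s-\alpha_Sh\}].
$$

The rule $\pi^\alpha$ maximizes the right side and attains equality. The last expression in braces is nonzero almost everywhere. This gives both uniqueness and convergence of maximizing sequences.

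As $\lambda\to1$, we have $\alpha_B\to1$. Equation (6) then forces every limit point of $\alpha_S$ to be zero, so $\pi_\lambda\to\pi_1$. Reflection covers $\lambda\to0$. ∎

### A.2 The interval budget condition

**Proof of Proposition 1.** Every equilibrium has $\Gamma(\pi)=0$, so the limit has $S(0,k)=0$. Fix $a<b$ and let $w=\varphi(b)$.

*Responses to an offer.* After an offer $p$, the buyer's value from rejecting, in current units, is a supremum of affine functions of $v$ with slopes in $[0,\delta]$. His gain from accepting is therefore strictly increasing in $v$. If type $w$ weakly prefers to accept, every $v>w$ accepts. Otherwise, no $v\le w$ accepts.

*Imitating and leaving.* Fix an equilibrium and a type $s$. Let type $b$ imitate $s$ until one of the following occurs.

1. Type $s$ would accept a price below $b$. Type $b$ rejects and leaves.
2. Type $s$ would make an offer that buyer $w$ weakly prefers to accept. If its price is at least $b$, type $b$ makes it and then leaves. Otherwise she leaves at once.

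Leaving means asking $1$ and rejecting all offers, which yields at least zero.

Let $(T,p)$ be the outcome that type $s$ would have obtained. Along every play, type $b$ earns at least $\delta^T(p-b)\mathbf 1\{v>w\}$. Indeed, an agreement reached before either event has $p\ge b$ or $v>w$. At the first event, the claimed bound is nonpositive. At the second, all buyers above $w$ would accept immediately, and type $b$ forgoes the sale only if it makes a loss. Hence

$$
\int_w^1y(s,v)\,dG(v)\le U_S(b)+b\int_w^1\pi(s,v)\,dG(v). \tag{7}
$$

*Passing to the limit.* Consider $s\in[a,b]$, with limits taken in $L^1(F)$. By (1), the right side of (7) tends to $\int_w^1\psi\,dG$. Total revenue satisfies

$$
\int_0^1y\,dG=U_S(s)+s\int_0^1\pi\,dG\longrightarrow\int_{\varphi(s)}^1\psi\,dG .
$$

Let $R$ be the region of integration in (4). Since $0\le y\le\pi$, payments vanish in the limit outside the trading region. Subtracting (7) from total revenue and integrating over $s$ gives

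$$
\liminf\iint_Ry\,dG\,dF\ge\iint_R\psi(v)\,dG\,dF .
$$

The reflected argument gives $\limsup\iint_Ry\,dG\,dF\le\iint_R\varphi(s)\,dG\,dF$. Together they imply $S(a,b)\ge0$. ∎

### A.3 Attainability with one-sided offers

**Proof of Proposition 2.** By reflection, it suffices to treat the seller-offer game.

*A finite grid.* The function $\varphi(s)-r(\varphi(s))-s-h(s)$ is not identically zero on $(0,k)$, since regularity would otherwise give $\Gamma(\pi)>0$. Choose a nonzero smooth function $\chi\ge0$, supported in a compact subinterval on which that function has a constant nonzero sign. Put $\varphi_\rho(s)=\varphi(s+\rho\chi(s))$. For small $\rho_0>0$, each $|\rho|\le\rho_0$ gives a boundary rule, and $\Gamma$ has opposite signs at $\rho=\pm\rho_0$.

For $n\ge2$, set $s_j=jk/n$ and $v_j=\varphi_\rho(s_{j-1})$. Thus $v_1=\varphi(0)$ and $v_{n+1}=1$. Seller *cell* $j$ is $(s_{j-1},s_j]$, with zero included in cell 1. Define

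$$
f_j=F(s_j)-F(s_{j-1}),\qquad g_j=G(v_{j+1})-G(v_j),\qquad
S_{il}=\sum_{i\le j\le m\le l}f_jg_m(v_j-s_m).
$$

We claim that, for all small $\rho_0$ and then all large $n$, there is $\zeta>0$ such that:

- **(G1)** $S_{1n}$ has opposite signs at $\rho=\pm\rho_0$.
- **(G2)** $v_j-s_j\ge\zeta$ and $g_j\ge\zeta$ for all $j\le n$ and $|\rho|\le\rho_0$.
- **(G3)** If $|S_{1n}|\le\zeta$, then $S_{il}\ge\zeta$ for all $i\le l$ with $(i,l)\ne(1,n)$.

To see this, use (S2), (S3), and continuity to choose $\eta>0$ with two properties. First, $\varphi(a)-b\ge\eta$ when $0\le b-a\le\eta$. Second, when $a\le\eta$ and $b\ge k-\eta$,

$$
\int_{\varphi(a)}^1\{\varphi(a)-\psi\}\,dG\le-\eta,\qquad \int_a^b(\varphi-b)\,dF\le-\eta .
$$

As $\rho_0\to0$ and $n\to\infty$, the grid sums approximate the corresponding integrals uniformly in their indices. Take $(i,l)\ne(1,n)$, and put $a=s_{i-1}$ and $b=s_l$. If $b-a\le\eta$, every term of $S_{il}$ is positive. If $a\le\eta$ and $b\ge k-\eta$, then

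$$
S_{1n}-S_{il}=\sum_{j<i}f_j\sum_{m\ge j}g_m(v_j-s_m)+\sum_{m>l}g_m\sum_{j=i}^mf_j(v_j-s_m)<0,
$$

because each inner sum is negative. For all other pairs, (S1) and compactness bound $S(a,b)$ away from zero. Thus $S_{1n}=0$ implies $S_{il}>0$, and compactness in $\rho$ gives (G3). Property (G2) follows from (S2) and compactness. Property (G1) follows by taking $n$ large at fixed $\rho_0$.

Fix such $\rho_0$ and $n$, and let $N=2n-1$.

*Late offers.* Sellers with costs near zero need a continuation that they prefer to the Coasian one. Fix $0<\varepsilon<s_1$, and set $c_t=\varepsilon\delta^{t-N}$ for $t\ge N$. There are strictly decreasing prices $p_t\in[c_t/2,c_t]$ satisfying

$$
c_t-p_t=\delta\,\frac{F(p_{t+1})}{F(p_t)}\,(c_t-p_{t+1}),\qquad t\ge N. \tag{8}
$$

Indeed, on the compact convex set $\prod_{t\ge N}[c_t/2,c_t]$, consider the continuous map

$$
p_t\mapsto c_t-\delta\min\{1,F(p_{t+1})/F(p_t)\}\,(c_t-p_{t+1}).
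$$

Its value is at most $c_t$ and at least $(1-\delta)c_t+\delta p_{t+1}\ge(1-\delta+\delta^2/2)c_t\ge c_t/2$. The Schauder–Tychonoff theorem gives a fixed point. There $p_t\ge(1-\delta)c_t+\delta p_{t+1}>p_{t+1}$, so (8) holds. Put

$$
e=\delta^N(v_1-p_N)F(p_N)/F(s_1).
$$

*Pools and prices.* Choose separation levels $\tau_j\in[v_{j+1},1]$ for $j=1,\ldots,n-1$. List the $N$ numbers $v_1,\ldots,v_n,\tau_1,\ldots,\tau_{n-1}$ as $c_0\ge\cdots\ge c_{N-1}=v_1$, and set $c_{-1}=1$. Let $d(v)=\delta^t$ on $[c_t,c_{t-1})$.

At level $c$, cell $j$ is *active* if $v_j\le c$, and cells $j$ and $j+1$ are *joined* if $\tau_j\le c$. A *pool* is a maximal string of joined active cells. Period $t<N$ uses level $c_t$. For each active cell, define $q_{jt}$ by

$$
\delta^t(c_t-q_{jt})=\int_{v_j}^{c_t}d(v)\,dv+e\,\mathbf 1\{j=1\}. \tag{9}
$$

Each pool offers the $f_j$-weighted average of its members' $q_{jt}$. Since $q_{jt}$ is strictly increasing in $j$, higher pools offer strictly higher prices.

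Below, $o(1)$ refers to $(\delta,\varepsilon)\to(1,0)$ and is uniform in $\rho$ and $\tau$. On $[v_1,1)$ we have $d=1+o(1)$, and $q_{jt}=v_j+o(1)$. In particular, all these offers eventually lie in $(0,1)$.

For $v\in[c_t,c_{t-1})$, write $q_j(v)=q_{jt}$, and let $\bar q_j(v)$ be the price offered by the pool containing $j$. Let $\sigma(v)=s_l$ on $[v_l,v_{l+1})$. Define

$$
B_j(c)=\int_c^1d\,(\bar q_j-\sigma)\,dG\quad(c\ge v_j),\qquad
D_l=\sum_{j\le l}f_jB_j(v_j),\qquad D_0=0 .
$$

We will choose $\rho$ and $\tau$ so that

$$
B_j(v_j)=0\quad\text{and}\quad B_j(c)\le0\qquad\text{for all }j\text{ and all }c\in[v_j,1]. \tag{10}
$$

Averaging within a pool preserves the $f_j$-weighted sum of prices. Consequently,

$$
D_n=S_{1n}+o(1),\qquad\text{and}\qquad D_j=S_{1n}-S_{j+1,n}+o(1)\ \text{ if }\tau_j=1 . \tag{11}
$$

Next suppose cells $i,\ldots,l$ form a pool at a level $c\in[v_l,v_{l+1})$. At higher levels they share a price. At lower levels, those still active form a union of pools. Therefore

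$$
D_l-D_{i-1}=\Big(\sum_{j=i}^lf_j\Big)B_l(c)+Y, \tag{12}
$$

where, with $\omega=\{G(c)-G(v_l)\}/g_l$,

$$
Y=\sum_{j=i}^lf_j\int_{v_j}^cd\,(q_j-\sigma)\,dG=(1-\omega)S_{i,l-1}+\omega S_{il}+o(1).
$$

*Choice of separation levels.* Write $\tau_j=v_{j+1}+z_j(1-v_{j+1})$, with $z_j\in[0,1]$. The exponent of $\delta$ in $d(v)$ is the number of listed levels above $v$. Also,

$$
q_j(v)=v-\Big\{\int_{v_j}^vd+e\mathbf 1\{j=1\}\Big\}\Big/d(v),
$$

and $\bar q_j(v)$ averages these values over the pool at level $v$. Dominated convergence therefore makes each $D_j$ continuous in $(\rho,z)$, including at ties.

Map $z_j$ to the projection of $z_j+D_j$ on $[0,1]$. Map $\rho$ to the projection of $\rho\pm D_n$ on $[-\rho_0,\rho_0]$. By (G1) and (11), the sign can be chosen so that both endpoints move inward. Brouwer's theorem gives a point at which

$$
D_n=0,\qquad D_j>0\Rightarrow\tau_j=1,\qquad D_j<0\Rightarrow\tau_j=v_{j+1}.
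$$

At this point $S_{1n}=o(1)$, so (G3) applies. If $D_j>0$, then (11) gives $D_j\le-\zeta+o(1)$, a contradiction. Hence every $D_j\le0$.

Suppose some $D_j$ is negative, and let $l-1$ be the largest such index. Then $D_l=0$, $B_l(v_l)>0$, and $\tau_{l-1}=v_l$. The pool containing $l$ at level $v_l$ is thus $i,\ldots,l$ for some $i<l$. Either $i=1$ or $\tau_{i-1}>v_l>v_i$, so $D_{i-1}=0$. At $c=v_l$, the left side of (12) is zero, while the right side exceeds $S_{i,l-1}+o(1)>0$. This contradiction shows that all $D_j$ vanish. Hence $B_j(v_j)=0$ for all $j$.

*Revenue along incomplete paths.* Fix $c\in[v_l,v_{l+1})$. Since $\bar q_j\le\bar q_l$ for $j\le l$, it suffices to show that $B_l(c)\le0$. Let $i,\ldots,l$ be the pool at level $c$.

- If $i=l$, then $q_l>s_l$ by (G2). Thus $Y\ge0$, and (12) gives $B_l(c)\le0$.
- If $i<l$ and $(i,l)\ne(1,n)$, then $Y\ge\zeta+o(1)>0$, and (12) again applies.
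- If $(i,l)=(1,n)$, all cells share one price at every level above $c$. That price is below $s_n$, because $g_n\sum_jf_j(v_j-s_n)=S_{1n}-S_{1,n-1}\le-\zeta+o(1)$. The integrand defining $B_n(c)$ is therefore negative.

This proves (10) for all $(\delta,\varepsilon)$ close enough to $(1,0)$.

*Strategies and beliefs.* By the tail assumption, there is $\beta\in(0,1)$ with $G(\beta c)\le G(c)/2$ for all $c$. Take $\varepsilon\le\beta v_1$ small enough for the preceding steps. Choose $\theta>0$ with

$$
\theta\le\min\{\varepsilon/6,\ \beta^2/16\},\qquad \theta<2^{-N}\zeta(s_1-\theta). \tag{13}
$$

Then take any $\delta\ge1/2$ close enough to one for (10) and Lemma 2.

In periods $t<N$, active cells offer their pool's price. In periods $t\ge N$, types $s\le p_t$ offer $p_t$. Call these offers *serious*. All other types withdraw by asking $1$ forever. On the equilibrium path, the buyer rejects $1$ and accepts a serious offer in period $t$ if and only if $v\ge c_t$. Pools only split or lose cells over time, and distinct pools offer distinct prices. After a serious offer, the buyer's posterior is thus $F$ conditioned on the pool, or on $[0,p_t]$ when $t\ge N$.

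Consider the first offer that no seller type makes along the given history, and let $[0,c)$ be the remaining buyer types. From then on, the buyer believes that $s=0$. The remaining buyers and seller type zero play the equilibrium of Lemma 2, treating the deviation as its first offer. Beliefs about the buyer are those of that equilibrium.

Assign best replies to all other types in this continuation, and to seller types who have followed another type's path. These assignments have probability zero under the opponent's beliefs, and the best replies exist. The buyer faces a discounted stopping problem. Against reservation prices, a seller can restrict attention to nonincreasing sequences $(x_t)$ in $[s,1]$. If $Q(x)$ is the mass of remaining buyers who accept $x$, her payoff is

$$
\sum_t\delta^tQ(x_t)\{(x_t-s)-\delta(x_{t+1}-s)\}.
$$

This is upper semicontinuous on a compact set, so it has a maximizer, which can be selected measurably in $s$. Before such a continuation begins, she chooses among finitely many paths and dates of withdrawal or deviation, possibly infinite. Discounting ensures a maximizer there as well.

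*Buyer incentives.* If cell $j$ is active in periods $t$ and $t+1<N$, then (9) gives $c_t-q_{jt}=\delta(c_t-q_{j,t+1})$. In the last active period of a cell $j\ge2$, it gives $c_t-q_{jt}=0$. For cell 1 in period $N-1$, it gives $v_1-q_{1,N-1}=\delta(v_1-p_N)F(p_N)/F(s_1)$. Average these identities over a pool, and use (8) for later periods. After every serious offer, type $c_t$ is then indifferent between accepting and waiting for the next offer.

Let $V(v)$ be the current value of rejecting a serious offer $p$ in period $t$ and then following the cutoff strategy. Between cutoffs, $V$ is affine with slope in $[0,\delta]$. The indifference conditions make it continuous at every later cutoff, and it tends to zero as $v\to0$. Hence $v-p-V(v)$ is strictly increasing and vanishes at $c_t$. Rejecting the price $1$ is also optimal. The one-shot deviation principle establishes optimality for every buyer type.

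*Seller incentives in late periods.* Suppose all offers before period $t\ge N$ were serious, and put $c=c_{t-1}$. Withdrawing or deviating now yields at most $\delta^tG(c)(\theta c-s)^+$, whatever the seller does afterward. Compare this with the rule of making the late offers for as long as they cover her cost. That rule yields at least zero, so only types $s<\theta c$ need attention.

If $t=N$, its first offer alone earns at least $\delta^N\tfrac12G(c)(\varepsilon/2-\theta)\ge\delta^N\theta G(c)$.

If $t>N$, a buyer $v\in[\beta c,c)$ accepts in a period $u\ge t$ with $\delta^{u-t}=c_{u-1}/c\ge\beta$. He pays $p_u\ge c_u/2\ge\beta c/4$, leaving a margin of at least $\beta c/8$. These buyers have mass at least $G(c)/2$. The rule therefore earns at least $\delta^t\beta^2cG(c)/16\ge\delta^t\theta cG(c)$.

Leaving is thus never better than following the rule. Since late prices decrease, making an offer below cost cannot help either. The rule is optimal for every type that reaches period $N$ by serious offers.

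*Seller incentives in early periods.* Type $s$ who follows cell $j$ through a period with cutoff $c$ has earned

$$
B_j(c)+I_s(c),\qquad I_s(c)=\int_c^1d\,(\sigma-s)\,dG .
$$

For $s$ in cell $i$, the function $I_s$ is maximized on $[v_1,1]$ at $v_i$. For $s>k$, it is maximized at $1$. By (10), the prescribed path earns $\max I_s$ from early serious offers, and no other path or partial path earns more from them.

It remains to add continuation payoffs. A seller who completes cell 1's path obtains at most the value of the late rule. Types in cell 1 already receive this value, and it is zero for all other types. Any other plan ends its serious offers at a cutoff $c\ge v_2$, with $c=1$ if it makes none. It then earns at most $(\theta-s)^+$. This is zero for $s\ge\theta$. For $s<\theta$, (G2) and (13) give

$$
I_s(v_1)-I_s(c)\ge\delta^Ng_1(s_1-\theta)>\theta .
$$

Thus each type's plan is optimal at the start. Every history on her own path is reached with positive probability, so the plan remains optimal there.

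*Convergence.* The equilibrium allocation equals $d(v)\ge\delta^N$ when $s$ is in cell $j$ and $v\ge v_j$. Elsewhere it is zero, except for sellers with $s\le\varepsilon$. Choosing $\rho_0$ small, $n$ large, $\varepsilon$ small, and then $\delta$ near one brings it arbitrarily close to the given rule in $L^1$. ∎

### A.4 Monotone hazard rates

**Proof of Proposition 3.** Let $0<\lambda<1$. Lemma 1 gives (S2) and $S(0,k)=0$. By (3), the gap along the boundary is

$$
\gamma(v):=v-\psi(v)=\alpha_Br(v)+\alpha_Sh(\psi(v)).
$$

Monotone hazard rates make $\gamma/r$ nondecreasing. This ratio tends to infinity as $v\to1$, because $\gamma(1)=1-k>0$ and $r(1-)=0$.

*A single-crossing property.* Fix $b\in(0,k]$ and $w=\varphi(b)$. For $\varphi(0)\le u<w$, define

$$
W(u)=\int_u^w\{u-\psi(v)\}\,dG(v),\qquad\text{so that}\qquad W'(u)=G(w)-G(u)-g(u)\gamma(u).
$$

Write $u-\psi(v)=\gamma(v)-(v-u)$ and integrate the second term by parts:

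$$
W(u)=\int_u^w\frac{\gamma(v)}{r(v)}\bar G(v)\,dv-\int_u^w\{\bar G(v)-\bar G(w)\}\,dv .
$$

The first integral is at least $\{\gamma(u)/r(u)\}\int_u^w\bar G$, strictly so if $w=1$. The second is at most $\{1-\bar G(w)/\bar G(u)\}\int_u^w\bar G$, strictly so if $w<1$. Hence

$$
W(u)>-\frac{W'(u)}{\bar G(u)}\int_u^w\bar G(v)\,dv .
$$

Thus $W(u)\le0$ implies $W'(u)>0$. Once $W$ is nonnegative, it is strictly positive at all larger $u<w$.

*The interval inequalities.* We have $S(a,b)=\int_a^bW(\varphi(s))\,dF(s)$. Let $0<a<b$. If $W(\varphi(a))\ge0$, then $S(a,b)>0$. Otherwise $W\circ\varphi<0$ on $[0,a]$, and $S(a,b)>S(0,b)$. Therefore

$$
S(0,b)\ge0\quad\Longrightarrow\quad S(a,b)>0\ \text{ for all }a\in(0,b). \tag{14}
$$

By reflection, $S(a,k)\ge0$ implies $S(a,b)>0$ for all $b\in(a,k)$. Taking $a=0$ gives $S(0,b)>0$ for $0<b<k$. Now (14) applies at every $b\le k$ and proves (S1).

For $b=k$, the inequality $W(\varphi(0))\ge0$ would imply $S(0,k)>0$. Hence $W(\varphi(0))<0$, which is the first part of (S3). Reflection gives the second.

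Proposition 2 now makes $\pi_\lambda$ attainable in both games. The weights $0$ and $1$ follow from Lemma 1 and closedness of the attainable set. ∎

### A.5 A regular prior for which bargaining falls short

**Proof of Proposition 4.**

*The distribution.* For small $\eta,\varepsilon>0$, put $x=\eta(1-\varepsilon)$. Define $\bar G=1/Z$, where

$$
Z(v)=
\begin{cases}
\dfrac{\eta}{\eta-v},&0\le v\le x,\\[8pt]
\dfrac1\varepsilon+\dfrac{(1-x)(v-x)}{\eta\varepsilon^2(1-v)},&x\le v<1 .
\end{cases}
$$

The function $Z$ is continuously differentiable and increasing, with $Z''>0$ on each piece. The density $g=Z'/Z^2$ extends to a continuous positive function on $[0,1]$. Since $r=Z/Z'$, we have $(v-r)'=ZZ''/(Z')^2>0$ on each piece, so $G$ is regular. Explicitly, $r(v)=\eta-v$ below $x$, and

$$
r(v)=\frac{\eta\varepsilon(1-v)^2}{(1-x)^2}+\frac{(v-x)(1-v)}{1-x}\qquad(v\ge x).
$$

*The second best.* With $F$ uniform and $\lambda=1/2$, Lemma 1 gives $\psi(v)=\{v-\alpha r(v)\}/(1+\alpha)$, where $\alpha$ solves

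$$
\int_{\{\psi>0\}}\psi\,(v-r-\psi)\,dG=0 .
$$

Values above $x$ have probability $\varepsilon$, and the integrand there is bounded uniformly in $\varepsilon$. Below $x$, the density is $1/\eta$. For fixed $\eta$, the integral therefore tends to $\eta^2(3\alpha-1)/\{6(1+\alpha)^3\}$ as $\varepsilon\to0$, uniformly in $\alpha\in[0,1]$. It follows that $\alpha\to1/3$.

*An interval with a deficit.* Fix $u_0\in(0,1)$ and take $\eta<u_0$. Then $\psi(u_0)>0$, because $u_0-r(u_0)>x-r(x)=\eta(1-2\varepsilon)>0$. Integration by parts in (4) gives

$$
S(\psi(u_0),k)=\frac1{1+\alpha}\int_{u_0}^1\Big\{\alpha u\bar G(u)-(1-\alpha)\int_u^1\bar G(v)\,dv\Big\}\psi'(u)\,du .
$$

Let $\varepsilon\to0$ and then $\eta\to0$. Uniformly on $[u_0,1]$, we have $\bar G(u)/(\eta\varepsilon^2)\to(1-u)/u$ and $\psi'(u)\to(1+u)/2$. Hence

$$
\frac{S(\psi(u_0),k)}{\eta\varepsilon^2}\longrightarrow\frac18\int_{u_0}^1(1+u)\{3(1-u)+2\ln u\}\,du .
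$$

As $u_0\to0$, the right side tends to $\tfrac18(2-\tfrac52)=-\tfrac1{16}$. Choosing $u_0$, then $\eta$, then $\varepsilon$ sufficiently small gives a second-best rule with $S(\psi(u_0),k)<0$.

Fix this $G$. If no $\Delta>0$ existed, some sequence of protocols, discount factors, and equilibria would have gains from trade tending to the second best. By Lemma 1, their allocations would converge to the second-best rule in $L^1$. This contradicts Proposition 1. ∎
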